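\documentclass{amsart}
\usepackage{amssymb}

\title{Schur classes of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\D{\mathfrak{D}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\n{\mathfrak{n}}
\def\Gr{\mathrm{Gr}}
\def\Hom{\mathrm{Hom}}
\def\codim{\mathop{\mathrm{codim}}}

\begin{document}

\begin{abstract}
We prove that every Schur class of the tangent bundle of a complex flag
manifold $G/P$ has positive degree on every subvariety of the appropriate
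dimension.  In particular, all rational homogeneous manifolds are Schur
positive.  The proof reduces to a statement about Lie brackets in a parabolic
subalgebra.  We then extend the Fulton-Lazarsfeld positivity theorem from ample
vector bundles to the bundles whose tautological contraction is semismall.
It follows that a projective manifold with nef tangent bundle is Schur positive
if and only if its tangent bundle is big.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A vector bundle $E$ on a projective variety $X$ has a Schur class
$s_\lambda(E)$ for each partition $\lambda$.  When $|\lambda|=\dim X$, the
degree of this class is called a Schur number of $E$.  According to
Fulton and Lazarsfeld~\cite{FL}, the Schur numbers of an ample bundle are
positive, except for those that vanish for reasons of rank.  For a nef bundle
they are nonnegative; see Demailly-Peternell-Schneider~\cite{DPS}.
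A manifold is called {\it Schur positive\/} if all Schur numbers of its tangent
bundle are positive.  The problem of showing that rational homogeneous
manifolds $G/P$, and more generally Fano manifolds with nef tangent bundle, are
Schur positive is due, as far as we know, to Li~\cite{Li}.  In this paper we
solve it for all $G/P$.

The theorem of Fulton and Lazarsfeld does not apply here, since by
Mori~\cite{Mor} only projective spaces have ample tangent bundle.
Two of the Schur numbers of $G/P$ are classical.  A single column $\lambda$
gives the Euler characteristic.  A single row gives the top Segre number, which
is positive by Richardson's dense orbit theorem~\cite{Ric}.  The Chern numbers
of $G/P$ are also known to be positive; see~\cite{Li}.  None of this settles the
question.  There are globally generated bundles for which the two extreme Schur
numbers and all Chern numbers are positive, while some other Schur number is
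zero.

We show that $\int_Z s_\lambda(T_{G/P})>0$ for every subvariety $Z\subseteq G/P$
and every partition $\lambda$ of $\dim Z$.  Equivalently, each Schubert class of
degree $|\lambda|$ occurs in $s_\lambda(T_{G/P})$ with a positive coefficient.
The proof is the same for all Lie types.  Let $\n$ be the nilradical of the Lie
algebra $\p$ of $P$.  We attach generic elements $x_j\in\p$ to the columns of
$\lambda$ and generic elements $y_i\in\n$ to its rows, and prove that the
brackets $[x_j,y_i]$ in the cells of $\lambda$ are linearly independent.
The main input is the dimension formula of Spaltenstein~\cite{Spa} and
Steinberg~\cite{Ste} for nilpotent orbits.  As corollaries we obtain strict
inequalities between Chern numbers, an existence theorem for degeneracy loci of
vector fields, and a positivity property of the degree polynomials of
Postnikov and Stanley~\cite{PS}.

This dimension formula expresses the semismallness of the Springer map,
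and semismallness turns out to be sufficient in general.
De Cataldo and Migliorini~\cite{dCM1} proved the hard Lefschetz theorem for
{\it lef\/} line bundles, that is, those with a power that defines a semismall
map.  Together with the argument of Bloch and Gieseker~\cite{BG}, their theorem
shows that a lef vector bundle of rank at least $n$ on an $n$-fold has $c_n>0$.
We prove that the entire conclusion of the Fulton-Lazarsfeld theorem holds for
lef vector bundles on smooth projective varieties.  Neither a group action nor
global generation is required.

Using a result of Kaledin~\cite{Kal}, we deduce that every projective manifold
with nef and big tangent bundle is Schur positive.  Thus, for a Fano manifold
with nef tangent bundle, the problem is reduced to the positivity of the top
Segre number.  We do not prove that this number is positive outside the
homogeneous case.  The conjecture of Campana and Peternell~\cite{CP} asserts
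that there is no other case.

The paper is arranged as follows.
In Section~\ref{sec:notations}, we fix our conventions.
In Section~\ref{sec:schur}, we review Schur classes and their positivity.
In Section~\ref{sec:tangent}, we give a criterion for positivity in terms of a
single tangent space.
In Section~\ref{sec:trilinear}, we prove the required fact about trilinear
forms.
In Section~\ref{sec:flag}, we apply it to $G/P$.
In Section~\ref{sec:examples}, we collect examples and corollaries.
The last three sections deal with arbitrary projective manifolds and do not
depend on Sections~\ref{sec:tangent}--\ref{sec:examples}.
In Section~\ref{sec:semismall}, we discuss semismall maps and the hard Lefschetz
theorem.
In Section~\ref{sec:lef}, we prove positivity for lef bundles.
In Section~\ref{sec:nef}, we treat nef tangent bundles.

\section{Notations}
\label{sec:notations}

All varieties are irreducible and defined over $\C$, and cohomology is taken
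with rational coefficients.  The dimension of a constructible set is that of its
closure, and the empty set has dimension $-\infty$.

We identify a {\it partition\/} $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with
the set of its {\it cells\/} $(i,j)$, $1\leq j\leq\lambda_i$.  The number of
cells is $|\lambda|$, and $\lambda'_j$ is the length of the $j$-th column.
Thus $\lambda$ has $\lambda'_1$ rows and $\lambda_1$ columns.

Let $E$ be a vector bundle of rank $r$ on a projective variety $X$ of
dimension $n$.  Its {\it Schur class\/}
$$
s_\lambda(E)=\det\left(c_{\lambda'_i-i+j}(E)\right)_{i,j=1}^{\lambda_1}
\in H^{2|\lambda|}(X)
$$
is the Schur polynomial $s_\lambda$ evaluated at the Chern roots of $E$.
In particular, $s_{(1^d)}(E)=c_d(E)$, and $s_\lambda(E)=0$ if $\lambda$ has more
than $r$ rows.

Let $\PP(E)$ be the variety of lines in the fibers of the dual bundle $E^*$,
and let $\xi=c_1(\OO_{\PP(E)}(1))$ be its {\it tautological class.}  We have
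\begin{equation}
H^*(\PP(E))=H^*(X)[\xi]\,\big/
\left(\xi^r-c_1(E)\,\xi^{r-1}+\cdots+(-1)^r c_r(E)\right)
\label{eq:proj-bundle}
\end{equation}
and
\begin{equation}
\int_{\PP(E)}\xi^{n+r-1}=\int_X s_{(n)}(E).
\label{eq:segre}
\end{equation}
The bundle $E$ is called {\it ample, nef,} or {\it big\/} if the line bundle
$\OO_{\PP(E)}(1)$ has the corresponding property.

Let $G$ be a connected complex semisimple group, let $P$ be a parabolic
subgroup, and let $\g\supset\p$ be their Lie algebras.  The {\it nilradical\/}
$\n$ of $\p$ is the orthogonal complement of $\p$ for the Killing form $\kappa$.
So $\kappa$ identifies $\n$ with $(\g/\p)^*$.

\section{Schur classes}
\label{sec:schur}

This section contains the standard facts that we need; see
Fulton~\cite[Chapters~12 and~14]{Ful}.
\smallskip

Let $\Gr^r(V)$ be the {\it Grassmannian\/} of subspaces $S$ of codimension $r$ in
a vector space $V$, and let $Q$ be the bundle with fibers $V/S$.  The classes
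$s_\lambda(Q)$, for $\lambda$ with at most $r$ rows and at most $\dim V-r$
columns, form a basis of $H^*(\Gr^r(V))$.  The dual basis in homology consists of
the fundamental classes of Schubert varieties.  Given subspaces
$F_1\subset\cdots\subset F_{\lambda_1}\subseteq V$ with
$\dim F_j=r+j-\lambda'_j$, {\it Giambelli's formula\/} says that $s_\lambda(Q)$
is the class of the Schubert variety
\begin{equation}
\Omega_\lambda=\{S\mid \dim(S\cap F_j)\geq j,\textrm{ for }j=1,\dots,\lambda_1\}.
\label{eq:schubert}
\end{equation}

For bundles $E$ and $E'$ of ranks $r$ and $b$, the {\it dual Cauchy identity\/}
\cite[I.4, Example~5]{Mac} reads
\begin{equation}
c_{rb}(E\otimes E')=\sum_\mu s_\mu(E)\,s_{\tilde\mu}(E'),
\qquad \tilde\mu=(r-\mu'_b,\dots,r-\mu'_1),
\label{eq:cauchy}
\end{equation}
where $\mu$ runs over the partitions with at most $r$ rows and at most $b$
columns.

\begin{theorem}
{\rm \cite{FL}, \cite{DPS}} \
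Let $E$ be a bundle of rank $r$ on a projective variety $X$, and let $\lambda$ be
a partition of $\dim X$ with at most $r$ rows.  The number $\int_X s_\lambda(E)$
is positive if $E$ is ample, and nonnegative if $E$ is nef.
\label{th:FL}
\end{theorem}

\begin{example}
Let $\Omega\subset\Gr^4(\C^8)$ be the $7$-dimensional Schubert variety dual to
$s_{(4,1,1,1)}(Q)$.  Intersect it with three general hyperplanes, let $X$ be a
resolution of the resulting fourfold, and let $E$ be the pull-back of $Q$.
By Pieri's rule, $\int_X s_\lambda(E)$ counts the standard tableaux of skew shape
$(4,1,1,1)/\lambda$.  This number is positive for every hook $\lambda$ of
size~$4$, and is zero for $\lambda=(2,2)$.  So $E$ is globally generated and big,
and it has positive Chern numbers, but one of its Schur numbers vanishes.
\label{ex:hooks}
\end{example}

\section{A tangent space criterion}
\label{sec:tangent}

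To show that an intersection number is positive, it is enough to exhibit one
transverse point of intersection.  This way of using Kleiman's
theorem~\cite{Kle} is familiar in Schubert calculus; cf.\ Belkale~\cite{Bel} and
Purbhoo~\cite{Pur}.
\smallskip

Let $X$ be a smooth projective variety, and let $V\otimes\OO_X\to E$ be a
surjection onto a bundle of rank $r$.  Its kernels $S_z\subseteq V$, $z\in X$,
define a map $f:X\to\Gr^r(V)$ with $f^*Q=E$.  The differential
$df:T_zX\to\Hom(S_z,E_z)$ can be viewed as the trilinear form
\begin{equation}
\tau(v,x,y)=y\left(df(v)\,x\right),
\qquad v\in T_zX,\quad x\in S_z,\quad y\in E_z^*.
\label{eq:tau}
\end{equation}

\begin{proposition}
Let $z$ be a smooth point of a closed subvariety $Z\subseteq X$, and let
$\lambda$ be a partition of $d=\dim Z$.  Suppose that there are
$x_1,\dots,x_{\lambda_1}\in S_z$ and $y_1,\dots,y_{\lambda'_1}\in E_z^*$ such that
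the $d$ linear forms $\tau(\,\cdot\,,x_j,y_i)$, $(i,j)\in\lambda$, are linearly
independent on $T_zZ$.  Then $\int_Z s_\lambda(E)>0$.
\label{prop:criterion}
\end{proposition}

\begin{proof}
The first row of $\lambda$ shows that the $x_j$ are linearly independent, and
the first column shows the same for the $y_i$.  Choose a splitting
$V=S_z\oplus E_z$, and put
$$
F_j=\langle x_1,\dots,x_j\rangle\oplus
\{e\in E_z\mid y_i(e)=0,\textrm{ for } i\leq\lambda'_j\}.
$$
These subspaces increase with $j$, and $\dim F_j=r+j-\lambda'_j$.
Let $\Omega_\lambda$ be the Schubert variety~(\ref{eq:schubert}).

Graphs of linear maps identify $\Hom(S_z,E_z)$ with a neighborhood of $f(z)$
in $\Gr^r(V)$.  In this chart, consider the linear subspace
$$
L=\{h\mid y_i(h\,x_j)=0,\textrm{ for }(i,j)\in\lambda\}
$$
of codimension $d$.  If $h\in L$, then the vectors $x_l+h\,x_l$, $l\leq j$, lie
in $F_j$.  Therefore $L\subseteq\Omega_\lambda$.  The hypothesis says that $f|_Z$
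is transverse to $L$ at $z$.  By the implicit function theorem, $f(Z)$ meets
$g\,\Omega_\lambda$ for all $g$ in a Euclidean neighborhood of the identity in
$GL(V)$.  This neighborhood is Zariski dense.  For a general $g$, Kleiman's
theorem says that $Z\cap f^{-1}(g\,\Omega_\lambda)$ consists of exactly
$\int_Z s_\lambda(E)$ points.  Hence this number is positive.
\end{proof}

\section{Trilinear forms}
\label{sec:trilinear}

We now give two conditions on a trilinear form that imply the hypothesis of
Proposition~\ref{prop:criterion} for all shapes $\lambda$ at once.
\smallskip

Let $\tau:T\times A\times B\to\C$ be a trilinear form on finite-dimensional
spaces, and let $d=\dim T$.  For $y\in B$ and $c\geq1$, define
$$
T_y=\{v\in T\mid \tau(v,x,y)=0,\textrm{ for all }x\in A\}
\quad\textrm{and}\quad
B_c=\{y\in B\mid \dim T_y\geq c\}.
$$
Each $B_c$ is closed and stable under scaling.

\begin{theorem}
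Assume that the following two conditions hold:
\begin{enumerate}
\item For some $x\in A$, the map $T\to B^*$, $v\mapsto\tau(v,x,\,\cdot\,)$,
is injective.
\item For every $c\geq1$, we have $\dim B_c\leq\dim B-c/2$.
\end{enumerate}
Then, for any partition $\lambda$ of $d$, there are $x_j\in A$ and $y_i\in B$
such that the linear forms $\tau(\,\cdot\,,x_j,y_i)$, $(i,j)\in\lambda$, are a
basis of $T^*$.
\label{th:trilinear}
\end{theorem}

Condition (2) enters through the following estimate.

\begin{lemma}
Assume~{\rm(2)}, and let $Y\subseteq B$ be a general subspace of dimension $s+1$.
Then the union of the spaces $T_y$, over nonzero $y\in Y$, has dimension at
most $2s$.
\label{lem:2s}
\end{lemma}

\begin{proof}
Fix $c\geq1$.  Since $Y$ is general, the lines $\C y\subseteq Y$ with
$\dim T_y=c$ form a family of dimension at most $s-c/2$.  In particular, there
are no such lines unless $c\leq2s$.  The corresponding spaces $T_y$ sweep out a
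set of dimension at most $(s-c/2)+c\leq 2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trilinear}]
Let $p=\lambda'_1$ and $q=\lambda'_2$.  The rows $q+1,\dots,p$ of $\lambda$ have
one cell each, and the first $q$ rows have $e=d-(p-q)$ cells.
Condition (1) gives $\dim B\geq d\geq q$.  Choose linearly independent
$y_1,\dots,y_q\in B$ so that Lemma~\ref{lem:2s} holds for each of the subspaces
$\langle y_1,\dots,y_{s+1}\rangle$, $0\leq s<q$.  We first study the equations
\begin{equation}
\tau(v,x_j,y_i)=0,\qquad (i,j)\in\lambda,\quad i\leq q.
\label{eq:top-rows}
\end{equation}

For a nonzero $v\in T$, let $s(v)$ be the largest $s\leq q$ such that the linear
forms $\tau(v,\,\cdot\,,y_1),\dots,\tau(v,\,\cdot\,,y_s)$ on $A$ are independent.
Let $W_s$ be the set of lines $\C v$ with $s(v)=s$.
Let $I_s\subseteq W_s\times A^{\lambda_1}$ be the set of all
$(\C v,x_1,\dots,x_{\lambda_1})$ that satisfy~(\ref{eq:top-rows}).

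Suppose that $s<q$.  If $\C v\in W_s$, then $v\in T_y$ for some nonzero
$y\in\langle y_1,\dots,y_{s+1}\rangle$.  So $\dim W_s\leq2s-1$, by
Lemma~\ref{lem:2s}.  The cells $(i,1)$ and $(i,2)$ with $i\leq s$ belong to
$\lambda$.  For a fixed $\C v\in W_s$, they impose $2s$ independent linear
conditions on $(x_1,x_2)$.  It follows that
$$
\dim I_s\leq\dim A^{\lambda_1}-1,\quad\textrm{for }s<q.
$$
For a fixed $\C v\in W_q$, all $e$ conditions~(\ref{eq:top-rows}) on the $x_j$
are independent.  Hence
$$
\dim I_q\leq\dim A^{\lambda_1}+(d-1)-e.
$$

Now take a general point $(x_1,\dots,x_{\lambda_1})\in A^{\lambda_1}$.  The fiber
of $I_s$ over it is empty for $s<q$, and has dimension at most $d-1-e$ for
$s=q$.  Thus the solutions $v$ of~(\ref{eq:top-rows}) form a subspace
$T'\subseteq T$ of dimension at most $d-e=p-q$.

Injectivity is an open condition, so we may assume that (1) holds with $x=x_1$.
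Then every linear form on $T$ equals $\tau(\,\cdot\,,x_1,y)$ for some $y\in B$.
We can therefore choose $y_{q+1},\dots,y_p$ so that the forms
$\tau(\,\cdot\,,x_1,y_i)$, $q<i\leq p$, have no common zero in
$T'\setminus\{0\}$.  The $d$ forms attached to the cells of $\lambda$ now have no
common zero in $T\setminus\{0\}$, and so they are a basis of $T^*$.
\end{proof}

\section{Flag manifolds}
\label{sec:flag}

Let $X=G/P$ and $n=\dim X=\dim\n$.  Our first main result is the following.

\begin{theorem}
For any closed subvariety $Z\subseteq G/P$ and any partition $\lambda$ of
$\dim Z$, we have
$$
\int_Z s_\lambda(T_{G/P})>0.
$$
In particular, $G/P$ is Schur positive.
\label{th:main}
\end{theorem}

We will use two facts about nilpotent orbits $O\subset\g$.  There are finitely
many of them.  Also, by Spaltenstein~\cite{Spa} and Steinberg~\cite{Ste}, the
intersection of $O$ with the nilradical of a Borel subalgebra has dimension
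$\frac12\dim O$; see~\cite[Theorem~3.3.7]{CG}.  Since $\n$ lies in such a
nilradical, we get
\begin{equation}
\dim(O\cap\n)\leq\tfrac12\dim O.
\label{eq:half}
\end{equation}

\begin{lemma}
The elements $y\in\n$ such that $[\p,y]$ has codimension at least $c$ in $\n$
form a set of dimension at most $n-c/2$.
\label{lem:corank}
\end{lemma}

\begin{proof}
The orbit $O$ of such an element satisfies
$$
\dim O=\dim[\g,y]\leq\dim[\p,y]+\dim\g/\p\leq 2n-c.
$$
So the set in question is covered by finitely many intersections $O\cap\n$, each
of dimension at most $n-c/2$ by~(\ref{eq:half}).
\end{proof}

\begin{proposition}
Let $T\subseteq\g/\p$ be a subspace, and let $\lambda$ be a partition of
$\dim T$.  There are $x_j\in\p$ and $y_i\in\n$ such that the brackets
$[x_j,y_i]\in\n=(\g/\p)^*$, for $(i,j)\in\lambda$, restrict to a basis of $T^*$.
\label{prop:brackets}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:trilinear} with $A=\p$, $B=\n$, and
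$\tau(v,x,y)=\kappa(v,[x,y])$.  If $x$ is a regular element of a Cartan
subalgebra of $\g$ contained in $\p$, then $[x,\n]=\n$.  This gives
condition~(1).  The space $T_y$ lies in the annihilator of $[\p,y]$ in $\g/\p$.
So $\dim T_y$ is at most the codimension of $[\p,y]$ in $\n$, and condition~(2)
follows from Lemma~\ref{lem:corank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The action of $G$ gives a surjection $\g\otimes\OO_X\to T_X$, whose kernel at
$gP$ is $\mathrm{Ad}(g)\,\p$.  After translating $Z$, we may assume that the base
point $z=P$ is a smooth point of $Z$.  At this point $S_z=\p$, $E_z=\g/\p$, and
$df(v)\,x=[v,x]\bmod\p$.  So the form~(\ref{eq:tau}) is
$$
\tau(v,x,y)=\kappa([v,x],y)=\kappa(v,[x,y]).
$$
Proposition~\ref{prop:brackets}, for $T=T_zZ$, provides the vectors required in
Proposition~\ref{prop:criterion}.
\end{proof}

The Schubert classes of $G/P$ are the basis of cohomology dual to the
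fundamental classes of the Schubert varieties.  Letting $Z$ run over these
varieties, we get the next statement.

\begin{corollary}
For $|\lambda|\leq\dim G/P$, every Schubert class in $H^{2|\lambda|}(G/P)$ occurs
in $s_\lambda(T_{G/P})$ with a positive integer coefficient.
\label{cor:schubert}
\end{corollary}

\section{Examples and corollaries}
\label{sec:examples}

\begin{example}
For a threefold, $s_{(1,1,1)}=c_3$, $s_{(2,1)}=c_1c_2-c_3$, and
$s_{(3)}=c_1^3-2c_1c_2+c_3$.  The five rational homogeneous threefolds have the
following Schur numbers.
$$
\begin{array}{c|ccccc}
 & \PP^3 & \textrm{quadric} & SL_3/B & \PP^1\times\PP^2 & (\PP^1)^3\\
\hline
s_{(1,1,1)} & 4 & 4 & 6 & 6 & 8\\
s_{(2,1)} & 20 & 20 & 18 & 18 & 16\\
s_{(3)} & 20 & 10 & 6 & 12 & 8
\end{array}
$$
\end{example}

For a partition $\mu$, let $c_\mu=c_{\mu_1}c_{\mu_2}\cdots$.  Then
$c_\mu=\sum_\lambda K_{\lambda\mu}\,s_{\lambda'}$, where the $K_{\lambda\mu}$ are
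the {\it Kostka numbers.}  Suppose that $\mu<\nu$ in the dominance order.  Then
$K_{\lambda\mu}\geq K_{\lambda\nu}$ for all $\lambda$, while $K_{\mu\mu}=1$ and
$K_{\mu\nu}=0$; see~\cite[I.6 and I.7]{Mac}.  So Theorem~\ref{th:main} has the
following consequence.

\begin{corollary}
Let $Z\subseteq G/P$ be a closed subvariety, and let $\mu$ and $\nu$ be partitions
of $\dim Z$.  Then
$$
\int_Z c_\mu(T_{G/P})\geq\sum_\lambda K_{\lambda\mu},
\qquad\textrm{and}\qquad
\int_Z c_\mu(T_{G/P})>\int_Z c_\nu(T_{G/P})\quad\textrm{if }\mu<\nu.
$$
\label{cor:chern}
\end{corollary}

Compare Corollary~\ref{cor:chern} with the results of Li~\cite{Li}, who obtained
a lower bound of this kind for ample bundles and the weak form of the second
inequality for nef bundles.

\begin{corollary}
Let $v_1,\dots,v_m$ be holomorphic vector fields on $G/P$, let $n=\dim G/P$, and
let $0\leq q<\min(m,n)$.  Every closed subvariety $Z$ of dimension at least
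$(m-q)(n-q)$ contains a point at which these fields span a space of dimension at
most $q$.
\end{corollary}

\begin{proof}
We may assume that $\dim Z=(m-q)(n-q)$.  Let $\lambda$ be the rectangle with
$n-q$ rows and $m-q$ columns.  If there were no such point, the Thom-Porteous
formula \cite[Theorem~14.4]{Ful} would give $\int_Z s_\lambda(T_{G/P})=0$.
\end{proof}

For a Borel subgroup $P=B$, the theorem becomes a statement about the root
system.  Let $\Phi^+$ be the set of positive roots, let $\rho$ be their half-sum,
and let $w_\circ$ be the longest element of the Weyl group.  For a Schubert
variety $X_w$ of dimension $\ell(w)$, the {\it degree polynomial\/}
$\D_w(y)=\int_{X_w}y^{\ell(w)}/\ell(w)!$ is a function of a weight
$y\in H^2(G/B)$.  It equals a weighted sum over saturated Bruhat chains that end
at $w$, and $\D_{w_\circ}(y)=\prod_{\alpha\in\Phi^+}(y,\alpha^\vee)/(\rho,\alpha^\vee)$.
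Cohomology classes act on the span of the $\D_w$ as differential operators, a
root $\alpha$ acting as the directional derivative $\partial_\alpha$.  By
Postnikov-Stanley~\cite[Section~6]{PS}, the Schubert class dual to $X_w$ sends
$\D_{w_\circ}$ to $\D_{w_\circ w}$.  The Chern roots of $T_{G/B}$ are the positive
roots, so Corollary~\ref{cor:schubert} takes the following form.

\begin{corollary}
For any partition $\lambda$ with $|\lambda|\leq|\Phi^+|$, we have
$$
s_\lambda(\partial_\alpha\mid\alpha\in\Phi^+)\cdot
\prod_{\alpha\in\Phi^+}\frac{(y,\alpha^\vee)}{(\rho,\alpha^\vee)}
=\sum_{\ell(w)=|\lambda|}a_{\lambda,w}\,\D_{w_\circ w}(y),
$$
where all the $a_{\lambda,w}$ are positive integers.
\end{corollary}

For example, in type $A_2$ both $s_{(2)}$ and $s_{(1,1)}$ send
$\frac12Y_1Y_2(Y_1+Y_2)$ to $6\,Y_1+6\,Y_2$, where $Y_i=(y,\alpha_i^\vee)$.

\section{Semismall maps and the hard Lefschetz theorem}
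\label{sec:semismall}

From now on there is no group action.  In this section, we derive from the
decomposition theorem a comparison between two Lefschetz operators.
\smallskip

Let $\psi:R\to Y$ be a morphism, and let $A\subseteq R$ be a constructible set.
We say that $\psi$ is {\it semismall on $A$\/} if
$\dim(A\times_YA)\leq\dim A$.  Equivalently,
\begin{equation}
\dim\{y\in Y\mid 2\dim(A\cap\psi^{-1}(y))\geq a\}\leq\dim A-a,
\quad\textrm{for all }a\geq0.
\label{eq:semismall}
\end{equation}
For $A=R$, we simply say that $\psi$ is {\it semismall.}
By~(\ref{eq:semismall}), a semismall map followed by a finite map is semismall.

A constructible complex $\F$ satisfies the {\it support condition\/} if, for
every $q$, the points at which the cohomology sheaf $\HH^q(\F)$ has nonzero stalk
form a set of dimension at most $-q$.  It is {\it perverse\/} if both $\F$ and
its Verdier dual satisfy this condition.

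\begin{theorem}
{\rm (Beilinson-Bernstein-Deligne-Gabber~\cite{BBD}; see also~\cite{dCM2})} \
Let $\pi:M\to R$ be a morphism of projective varieties, with $M$ smooth.
Let $\F^i$ be the $i$-th perverse cohomology sheaf of $R\pi_*\Q_M$.
\begin{enumerate}
\item We have $R\pi_*\Q_M\simeq\bigoplus_i\F^i[-i]$.
\item For an ample class $\eta$ on $R$, and for all $i$ and all $j\geq0$, the map
$$
\eta^j:H^{-j}(R,\F^i)\to H^j(R,\F^i)
$$
is an isomorphism.
\end{enumerate}
\label{th:BBD}
\end{theorem}

Note that the Verdier dual of $\F^i$ is $\F^{2\dim M-i}$.

\begin{proposition}
In the setting of Theorem~\ref{th:BBD}, let $A_{i,q}\subseteq R$ be the set of
points at which $\HH^q(\F^i)$ has nonzero stalk.  Let $\psi:R\to Y$ be a morphism
to a projective variety that is semismall on every $A_{i,q}$.  Let $\eta$ and
$\theta$ be ample classes on $R$ and $Y$, respectively.  Then, for every $j$,
the two maps $H^j(M)\to H^{j+2}(M)$ given by multiplication by $\pi^*\eta$ and by
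$\pi^*\psi^*\theta$ have the same rank.
\label{prop:rank}
\end{proposition}

\begin{proof}
We first check that $R\psi_*\F^i$ is perverse.  This is the usual argument for
stratified semismall maps; cf.\ Mirkovi\'c-Vilonen~\cite{MV}.  The stalk of
$\HH^l(R\psi_*\F^i)$ at $y$ is $H^l(\psi^{-1}(y),\F^i)$.  If it is nonzero, then
$H^{l-q}(\psi^{-1}(y),\HH^q(\F^i))\neq0$ for some $q\leq l$, and hence
$2\dim(A_{i,q}\cap\psi^{-1}(y))\geq l-q$.  By~(\ref{eq:semismall}), such points
$y$ form a set of dimension at most
$$
\dim A_{i,q}-(l-q)\leq -q-(l-q)=-l.
$$
So $R\psi_*\F^i$ satisfies the support condition for every $i$.  Since $\psi$ is
proper, its dual is $R\psi_*\F^{2\dim M-i}$.  Thus it is perverse.

It follows from Theorem~\ref{th:BBD}(1) that the $R\psi_*\F^i$ are the perverse
cohomology sheaves of $R(\psi\pi)_*\Q_M$.  Apply Theorem~\ref{th:BBD}(2) to $\pi$
and to $\psi\pi$.  We see that both $\eta$ and $\psi^*\theta$ have the hard
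Lefschetz property on $H^*(R,\F^i)$.  In particular, both act by maps of maximal
rank $H^j(R,\F^i)\to H^{j+2}(R,\F^i)$, so these ranks agree.  Finally,
Theorem~\ref{th:BBD}(1) gives an isomorphism
$H^*(M)\simeq\bigoplus_iH^{*-i}(R,\F^i)$ of graded $H^*(R)$-modules, and we sum
over $i$.
\end{proof}

\section{Lef bundles}
\label{sec:lef}

Let $E$ be a bundle of rank $r$ on a smooth projective variety $X$ of dimension
$n\geq1$.  Following de Cataldo and Migliorini~\cite{dCM1}, we say that $E$ is
{\it lef\/} if, for some $k\geq1$, the line bundle $\OO_{\PP(E)}(k)$ is globally
generated and its sections define a semismall map on $\PP(E)$.  Ample bundles are
lef, and lef bundles are nef and big.

\begin{theorem}
If $E$ is lef, then
$$
\int_X s_\lambda(E)>0,
$$
for every partition $\lambda$ of $n$ with at most $r$ rows.
\label{th:lef}
\end{theorem}

Example~\ref{ex:hooks} shows that ``lef'' cannot be replaced here by ``globally
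generated and big.''

Suppose that $\OO_{\PP(E)}(k)$ is globally generated.  A basis of its sections
gives a morphism $u:E^*\to\C^N$ on the total space of $E^*$, which is homogeneous
of degree $k$ on each fiber and vanishes only on the zero section.  In
particular, $u$ is finite on each fiber.  Let
$$
\Sigma=\{(y,y')\in E^*\times E^*\mid u(y)=u(y')\neq0\}.
$$
This set maps onto $\PP(E)\times_{\PP^{N-1}}\PP(E)$ with one-dimensional fibers.
So the map $\PP(E)\to\PP^{N-1}$ is semismall if and only if
\begin{equation}
\dim\Sigma\leq n+r.
\label{eq:Sigma}
\end{equation}
We assume~(\ref{eq:Sigma}) for the rest of the section.

Let $V$ be a nonzero vector space, and let $R=\PP(E\otimes V)$.  A point of $R$
is a pair $(x,[t])$, where $x\in X$ and $t:V\to E_x^*$ is a nonzero linear map,
taken up to a scalar.  The composition $u\circ t:V\to\C^N$ is a nonzero
homogeneous polynomial map of degree $k$, and its coefficients are sections of
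$\OO_R(k)$.  We obtain a morphism to a projective space $Y$,
$$
\psi:R\to Y,\qquad (x,[t])\mapsto[u\circ t],
\qquad\textrm{with}\quad \psi^*\OO_Y(1)=\OO_R(k).
$$
For a subspace $U\subset V$ of codimension $j$, $1\leq j\leq r$, let
$$
R_U=\{(x,[t])\in R\mid\ker t=U\}.
$$
These sets partition $R$.  Each $R_U$ is irreducible of dimension $n+jr-1$.

\begin{lemma}
The map $\psi$ is semismall on every constructible set $A\subseteq R$ that is a
union of sets $R_U$.
\label{lem:frames}
\end{lemma}

\begin{proof}
First let $A=R_U$, with $U$ of codimension $j$.  Let $v_1,\dots,v_j$ be a basis
of $V/U$.  If $(x,[t])$ and $(x',[t'])$ are points of $R_U$ with the same image,
then we can rescale $t'$ so that $u\circ t=u\circ t'$.  Each of the $j$ pairs
$(tv_i,t'v_i)$ then lies in the fiber $\Sigma_{x,x'}$ of $\Sigma$ over
$(x,x')\in X\times X$, and these pairs determine $t$ and $t'$.

Since $u$ is finite on $E^*_{x'}$, we have $\dim\Sigma_{x,x'}\leq r$.
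By~(\ref{eq:Sigma}), the pairs $(x,x')$ with $\dim\Sigma_{x,x'}=a$ form a set of
dimension at most $n+r-a$.  The tuples $(x,t,x',t')$ above this set therefore
form a set of dimension at most
$$
(n+r-a)+ja=n+r+(j-1)\,a\leq n+jr.
$$
Dividing by the simultaneous scaling of $t$ and $t'$, we obtain
$$
\dim(R_U\times_YR_U)\leq n+jr-1=\dim R_U.
$$

In general, $\ker t$ is the zero set of $u\circ t$, so it is determined by
$\psi(x,[t])$.  Hence $A\times_YA$ is the union of the sets $R_U\times_YR_U$ with
$R_U\subseteq A$.  Let $C_j\subseteq\Gr^j(V)$ be the constructible set of such
$U$ of codimension $j$.  Then
$$
\dim(A\times_YA)\leq\max_j\,(\dim C_j+n+jr-1)=\dim A.
$$
\end{proof}

We can now prove the theorem.  The passage from a Schur class to a top Chern
class goes back to Kempf and Laksov~\cite{KL}; see also~\cite{FL} and
Ross-Toma~\cite{RT}.  The passage from a top Chern class to a Lefschetz operator
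is that of Bloch and Gieseker~\cite{BG}.

\begin{proof}[Proof of Theorem~\ref{th:lef}]
Let $b=\lambda_1$ and $D=rb$, and take $V=\C^{r+b}$.  Let
$\Omega\subseteq\Gr^b(V)$ be the Schubert variety of dimension $D-n$ dual to the
class $s_{\tilde\lambda}(Q)$, in the notation of~(\ref{eq:cauchy}).  Choose a
projective resolution $\widetilde\Omega\to\Omega$, and write $S_\omega\subset V$
for the image of a point $\omega\in\widetilde\Omega$.  The smooth variety
$W=X\times\widetilde\Omega$ has dimension $D$, and it carries the bundle
$E\otimes Q$ of rank $D$.  For any line bundle $L$ on $X$,
identity~(\ref{eq:cauchy}) gives
\begin{equation}
\int_W c_D(E\otimes L\otimes Q)=\int_X s_\lambda(E\otimes L).
\label{eq:top-chern}
\end{equation}

Let $M=\PP(E\otimes Q)$.  Its points are the triples $(x,\omega,[t])$, where
$t:V\to E^*_x$ is a nonzero linear map that vanishes on $S_\omega$.  Forgetting
$\omega$ gives a morphism $\pi:M\to R$.  Let $\xi$ be the tautological class of
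$R$, and put $\xi_L=\xi+c_1(L)$.  Then $\pi^*\xi_L$ is the tautological class of
$M$ viewed as $\PP(E\otimes L\otimes Q)$.  By~(\ref{eq:proj-bundle}),
$$
H^*(M)/(\pi^*\xi_L)=H^*(W)/\left(c_D(E\otimes L\otimes Q)\right).
$$
The space $H^{2D}(W)$ is one-dimensional.  Taking the component of degree $2D$
and using~(\ref{eq:top-chern}), we see that
\begin{equation}
\int_X s_\lambda(E\otimes L)\neq0
\quad\Longleftrightarrow\quad
\pi^*\xi_L:H^{2D-2}(M)\to H^{2D}(M)\textrm{ is surjective.}
\label{eq:surjective}
\end{equation}

Let us check that Proposition~\ref{prop:rank} applies to $\pi$ and $\psi$.
Over $R_U$, the map $\pi$ is the projection
$$
R_U\times\{\omega\in\widetilde\Omega\mid S_\omega\subseteq U\}\to R_U.
$$
By proper base change, the cohomology sheaves of $R\pi_*\Q_M$ are constant on
$R_U$.  Each $\HH^q(\F^i)$ is a direct summand of one of them, so it is also
constant on the connected set $R_U$.  Hence $A_{i,q}$ is a constructible union of
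sets $R_U$, and $\psi$ is semismall on it by Lemma~\ref{lem:frames}.

Choose $L$ so that $E\otimes L$ is ample.  Then $\eta=\xi_L$ is ample on $R$.
By Theorem~\ref{th:FL} and~(\ref{eq:surjective}), multiplication by $\pi^*\eta$
maps $H^{2D-2}(M)$ onto $H^{2D}(M)$.  Let $\theta$ be the hyperplane class of $Y$.
By Proposition~\ref{prop:rank}, the same is true for multiplication by
$\pi^*\psi^*\theta=k\,\pi^*\xi$.  Now~(\ref{eq:surjective}), for the trivial line
bundle, gives $\int_X s_\lambda(E)\neq0$.  This number is nonnegative because $E$
is nef.
\end{proof}

\section{Nef tangent bundles}
\label{sec:nef}

We finish by applying Theorem~\ref{th:lef} to the tangent bundle.
\smallskip

The total space of the cotangent bundle is a holomorphic symplectic variety.
According to Kaledin~\cite[Lemma~2.11]{Kal}, a projective birational morphism
from a smooth symplectic variety onto a normal variety is semismall.  The next
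consequence of this result is essentially known; cf.~\cite{MOSWW}.

\begin{lemma}
If the tangent bundle of a smooth projective variety $X$ is nef and big, then it
is lef.
\label{lem:tangent-lef}
\end{lemma}

\begin{proof}
Let $n=\dim X$.  The canonical class of $\PP(T_X)$ is $-n\,\xi$, and $\xi$ is nef
and big.  By the basepoint-free theorem \cite[Theorem~3.3]{KM}, the bundle
$\OO_{\PP(T_X)}(k)$ is globally generated for some $k\geq1$.  Let
$u:T_X^*\to\C^N$ be the associated map, as in Section~\ref{sec:lef}.  It is
projective, because it factors through a finite map to $X\times\C^N$.  It is
generically finite, because $\xi$ is big.  So its Stein factorization consists of
a projective birational morphism onto a normal variety, followed by a finite
morphism.  By Kaledin's result, $u$ is semismall.  Hence $\dim\Sigma\leq2n$,
which is~(\ref{eq:Sigma}).
\end{proof}

\begin{theorem}
For a smooth projective variety $X$ of dimension $n\geq1$ with nef tangent
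bundle, the following are equivalent:
\begin{enumerate}
\item $X$ is Schur positive.
\item $\int_X s_{(n)}(T_X)>0$.
\item $T_X$ is big.
\end{enumerate}
\label{th:nef}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).  A nef line bundle is big exactly when its top
self-intersection is positive, so (2) implies (3) by~(\ref{eq:segre}).
Lemma~\ref{lem:tangent-lef} and Theorem~\ref{th:lef} show that (3) implies (1).
\end{proof}

\begin{remark}
The tangent bundle of $G/P$ is globally generated, and it is big by
Richardson's theorem~\cite{Ric}.  So Theorem~\ref{th:nef} gives a second proof of
Theorem~\ref{th:main} in the case $Z=G/P$.
\end{remark}

\end{document}
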